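\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[algo2e,ruled,linesnumbered]{algorithm2e}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\nnz}{nnz}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\polylog}{polylog}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\title{Optimal-Dimension Subspace Embeddings\\ in Doubly Logarithmic Time per Entry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Fast oblivious subspace embeddings now attain the optimal number of rows, and the question left is how quickly they can be applied. We give an embedding with $O(k/\eps^2)$ rows and distortion $1+\eps$ that is applied to an $n\times k$ matrix in time $O(nk\log(\eps^{-1}\log k))$, and in time $O(nk\log(1/(\gamma\eps)))$ when $n\ge k^{1+\gamma}$. On dense inputs this replaces the overhead of the best sparse embeddings by its logarithm. The construction repeatedly halves the dimension using small Hadamard blocks. We then show that the ideal running time $O(\nnz(A)+k^2)$ is impossible for linear circuits applied column by column. On sparse inputs, the factor $\gamma^{-1}$ in the running time $\gamma^{-1}\nnz(A)+k^{2+\gamma+o(1)}$ of Chepurko, Clarkson, Kacham, and Woodruff (SODA, 2022) is necessary for constant distortion, even with arbitrary real coefficients. On dense inputs with $n=\Theta(k)$, our $\log\log k$ overhead is optimal among numerically stable circuits, and a superconstant overhead is necessary for all circuits with bounded coefficients.
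\end{abstract}

\section{Introduction}
We prove new upper and lower bounds on the time needed to apply an oblivious subspace embedding to an $n\times k$ matrix $A$. The main theorem of Chepurko, Clarkson, Kacham, and Woodruff \cite{CCKW} gives $k\poly(\log\log k)$ rows and distortion $\exp(\poly(\log\log k))$ in time $O(\gamma^{-1}\nnz(A)+k^{2+\gamma+o(1)})$. Later work reached $O(k)$ rows and constant distortion \cite{CSWZ,CDDR}. Heidary \cite{Hei} recently proved the Nelson--Nguyen conjecture, which gives $O(k/\eps^2)$ rows and distortion $1+\eps$ in time $O(\eps^{-1}\nnz(A)\log k)$.

These embeddings all spend about $1/\gamma$ operations per entry on a matrix with $k^{1+\gamma}$ rows, and nearly $\log k$ operations per entry on a matrix with $k\polylog(k)$ rows. Our main result reduces this overhead exponentially for dense matrices.

\begin{theorem}[Fast Subspace Embedding, informal Theorem~\ref{thm:main}]
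There is an oblivious subspace embedding $S$ with $O(k/\eps^2)$ rows and distortion $1+\eps$ such that $SA$ can be computed in time
\[
O\big(nk\log(\eps^{-1}\log k)\big).
\]
If $n\ge k^{1+\gamma}$ with $0<\gamma\le1$, the time is $O(nk\log(1/(\gamma\eps)))$.
\end{theorem}

The number of rows is optimal \cite{NN14}. For sparse $A$, the theorem improves only the additive term in the running time (Corollary~\ref{cor:sparse}). The strongest statement one could hope for is constant distortion with $O(k)$ rows in time $O(\nnz(A)+k^2)$. We show that this is false for algorithms that pass each column of $A$ through a linear circuit, a class that includes every composition of sparse matrices and fast transforms. The algorithm pays only for wires that carry a nonzero value.

\begin{theorem}[Sparse Inputs, informal Theorem~\ref{thm:sparse}]
Let $\ln\ln k/\ln k\le\gamma\le1$. Every linear circuit for a constant-distortion oblivious embedding from $\R^{k^2}$ into at most $k^{1+\gamma}$ dimensions spends $\Omega(\gamma^{-1}\nnz(A))$ operations in expectation on a random $A$ with about $k^{2+\gamma}$ nonzero entries.
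\end{theorem}

No restriction is placed on the depth or the coefficients. Thus the tradeoff between $\gamma^{-1}\nnz(A)$ and $k^{2+\gamma}$ is the correct one. An additive term of $k^2\polylog(k)$ forces a leading term of $\Omega(\nnz(A)\log k/\log\log k)$. Finally, we show that linear time fails on dense inputs too.

\begin{theorem}[Dense Inputs, informal Theorem~\ref{thm:dense}]
Let $m=O(k)$, and let $n$ be a large enough constant multiple of $k$. A linear circuit for a constant-distortion oblivious embedding of $\R^n$ into $\R^m$ has $\Omega(n\log\log k)$ wires if it is numerically stable, and $\Omega(n\log\log\log k)$ wires if its coefficients are bounded.
\end{theorem}

Our embedding is stable in this range, so the first bound is tight. We do not close the gap for bounded coefficients, and we prove no dense lower bound for unrestricted coefficients. Our lower bounds also do not cover algorithms that adapt the embedding or the circuit to $A$, or that share work between columns.

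The table compares the upper bounds, with constant factors omitted.
\begin{center}
\begin{tabular}{l l l l}\hline
Reference & Rows & Distortion & Running time\\ \hline
\cite{CCKW} & $k\poly(\log\log k)$ & $\exp(\poly(\log\log k))$ & $\gamma^{-1}\nnz(A)+k^{2+\gamma+o(1)}$\\
\cite{CSWZ,CDDR} & $k$ & $O(1)$ & $\gamma^{-1}\nnz(A)+k^{2+\gamma}\polylog(k)$\\
\cite{Hei} & $k/\eps^2$ & $1+\eps$ & $\eps^{-1}\nnz(A)\log k$\\
\cite{Yang} & $k/\eps^2$ & $1+\eps$ & $nk\log n$\\
Theorem~\ref{thm:main} & $k/\eps^2$ & $1+\eps$ & $nk\log(\eps^{-1}\log k)$\\
Theorem~\ref{thm:main}, $n\ge k^{1+\gamma}$ & $k/\eps^2$ & $1+\eps$ & $nk\log(1/(\gamma\eps))$\\ \hline
\end{tabular}
\end{center}

\section{Related Work}
\paragraph{Fast Embeddings.} Sparse embeddings were developed in \cite{CW,NN13,Cohen,CDDR,CDD,Hei}, and Hadamard embeddings in \cite{AC,Tro11}. The closest construction to ours is that of Yang \cite{Yang}, who obtains the optimal dimension from two Hadamard transforms of full length. Mart\'inez Aguilar and Grigori \cite{MG} use block-diagonal transforms, with blocks of length $\Omega(k/\eps^2)$. Our blocks start at length $\poly(1/(\gamma\eps))$.

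Bourgain and Tzafriri \cite{BT} observed that polylogarithmically small entries suffice to control random submatrices; see also \cite{Tro08}. We prove the form we need by splitting a random matrix into parts that raise and lower the Fourier degree. This is a classical operator technique, which Heidary \cite{Hei} used for sparse embeddings.

\paragraph{Lower Bounds.} Nelson and Nguyen \cite{NN14} proved tradeoffs between the sparsity and the number of rows of an embedding, and \cite{HRT,BBG} treat one-sided guarantees. In these results the sparse matrix must itself satisfy the guarantee, so they leave open whether a later linear map can repair a poor first sketch. We exclude this by combining the collision argument of \cite{NN14} with cell sampling from data structure lower bounds \cite{Sie,PTW}.

Our dense bound adapts Ailon's quasi-entropy for the Fourier transform, including his idea of projecting out ill-conditioned directions \cite{Ail16,Ail15}. We count those directions with a determinant, in the manner of Morgenstern \cite{Mor} and L\"uck \cite{Luck}. Morgenstern's method was applied to scaled Johnson--Lindenstrauss transforms in \cite{FHL}.

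\section{Preliminaries}
\paragraph{Computational Model.} Arithmetic on real numbers, indexing, and drawing a random index each take unit time.

We write $\|\cdot\|$ for the Euclidean and spectral norms, $\|\cdot\|_F$ for the Frobenius norm, and $S[J]$ for the columns of $S$ indexed by $J$. A matrix $S$ is an \emph{$\eps$-embedding} for a subspace if $(1-\eps)\|x\|^2\le\|Sx\|^2\le(1+\eps)\|x\|^2$ for all $x$ in that subspace. Random signs are independent and uniform.

A \emph{linear circuit} is a directed acyclic graph with a real coefficient $L_{vu}$ on each wire $u\to v$. It has $n$ input nodes without incoming wires, and $m$ other nodes without outgoing wires that serve as outputs. Each non-input node holds the weighted sum of its predecessors. On input $x$, node $v$ holds $\langle f_v,x\rangle$ for some $f_v\in\R^n$. Let $g_v\in\R^m$ be the change in the output caused by adding $1$ at $v$.

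A wire $u\to v$ is \emph{live} on $x$ if $\langle f_u,x\rangle\neq0$. Its \emph{sensitivity} is $|L_{vu}|\,\|f_u\|\,\|g_v\|$. A relative error $\eta$ on a wire changes the computed matrix, in spectral norm, by $|\eta|$ times the sensitivity. We call a circuit \emph{stable} if all sensitivities are $O(1)$.

\begin{lemma}[Known embeddings]\label{lem:known}
Let $0<\eps<1/2$, and fix a $k$-dimensional subspace of $\R^n$.
\begin{enumerate}
\item[(a)] A CountSketch with $N$ rows has one nonzero per column, and fails to be an $\eps$-embedding with probability at most $(k^2+k)/(\eps^2N)$ \cite{NN13}.
\item[(b)] For $B>2$ and $k\ge2$, an OSNAP with $O(\eps^{-2}Bk\log k)$ rows and $O(\eps^{-1}(1+\log_Bk))$ nonzeros per column is an $\eps$-embedding with probability at least $99/100$ \cite{Cohen}.
\item[(c)] If $n$ is a power of two, then two rounds of random signs and Walsh--Hadamard transforms, followed by sampling and rescaling $\min(n,\lceil Ck/\eps^2\rceil)$ coordinates, give an $\eps$-embedding with probability at least $99/100$. Here $C$ is absolute \cite[Theorem 1]{Yang}.
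\end{enumerate}
\end{lemma}

\begin{lemma}[Known tail bounds]\label{lem:tails}\leavevmode
\begin{enumerate}
\item[(a)] For a vector $d$ of random signs, $\Pr[|d^\top Qd-\tr Q|>x]\le2\exp(-c\min(x^2/\|Q\|_F^2,\,x/\|Q\|))$, where $c>0$ is absolute \cite{RV}.
\item[(b)] Take a finite family of positive semidefinite $k\times k$ matrices of norm at most $\eta$. Let $Y$ be the sum of a uniformly random subfamily of fixed size. If $\|\E Y\|\le\mu\le x$, then $\Pr[\|Y\|\ge x]\le k(e\mu/x)^{x/\eta}$ \cite[Theorem 2.2]{Tro11}.
\end{enumerate}
\end{lemma}

\section{Technical Overview}
Let $V$ be an $N\times k$ matrix with orthonormal columns. We halve $N$ by pairing the rows and adding each pair with a random sign. Matrix concentration bounds the error by about $\sqrt{\log k}$ times the largest row norm. Some row has norm at least $\sqrt{k/N}$, so this bound is useless once $N=O(k)$.

We instead bound the error by the largest norm of a submatrix with $O(\log k)$ rows, with no further logarithm. That norm is about $\sqrt{k/N}$ once the rows have nearly equal lengths and inner products below $1/\polylog(k)$. Hadamard blocks of length $\polylog(k)$ achieve this at cost $O(\log\log k)$ per entry. When $N\ge k^{1+\gamma}$, few rows are long, and blocks of length $\poly(1/(\gamma\eps))$ suffice. Doubling the block length at each halving makes both the errors and the costs geometrically summable.

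\paragraph{Sparse Lower Bound.} A circuit that is cheap on sparse vectors factors as $DP$, where $P$ is sparse and has few rows. The map $D$ is arbitrary, so two columns that share a row of $P$ need not be correlated. We group the support of each column by minimizing an entropy, and then sample the groups at random. This shows that a constant fraction of the squared length of the columns is explained by single groups. A random coordinate subspace then contains many columns aligned with one direction.

\paragraph{Dense Lower Bound.} An embedding that reduces the dimension by a large constant factor must keep much of its mass in entries of size $O(1/\sqrt{\log k})$. This amounts to entropy $\Omega(n\log\log k)$, and each wire creates entropy at most proportional to its sensitivity. A circuit with $Cn$ wires and bounded coefficients has average sensitivity $e^{O(C)}$ outside a small subspace.

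\section{Flattening the rows}
In this section and in Lemma~\ref{lem:halve}, $k$ exceeds an absolute constant, and $N,b$ are powers of two with $2k\le N\le k^4$ and $2\le b\le N$. Let $H_b$ be a real orthogonal $b\times b$ matrix with entries at most $\sqrt{2/b}$ in absolute value. Unless stated otherwise it is the normalized Walsh--Hadamard matrix. Define the orthogonal matrix
\[
F=(I_{N/b}\otimes H_b)D\Pi,
\]
where $\Pi$ is a uniformly random permutation matrix and $D$ is a diagonal matrix of random signs. Fix $U\in\R^{N\times k}$ with orthonormal columns, and put $V=FU$.

\begin{lemma}\label{lem:flat}
With probability at least $1-k^{-8}$, every entry of $VV^\top-(k/N)I$ has absolute value $O(\sqrt{\ln k/b})$.
\end{lemma}
\begin{proof}
Let $h_i$ be row $i$ of $I\otimes H_b$, let $d$ be the diagonal of $D$, and let $P=\Pi UU^\top\Pi^\top$. Then $(VV^\top)_{ij}=d^\top Qd$ with $Q=\diag(h_i)P\diag(h_j)$. The matrix $Q$ has norm at most $2/b$ and rank at most $b$, so $\|Q\|_F^2\le4/b$. By Lemma~\ref{lem:tails}(a), for $x\le1$ we have $|d^\top Qd-\tr Q|\le x$ except with probability $2e^{-\Omega(x^2b)}$.

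Next, $\tr Q=\sum_ac_aP_{aa}$ with $c_a=h_i(a)h_j(a)$. At most $b$ of the $c_a$ are nonzero, $|c_a|\le2/b$, and $\sum_ac_a=\delta_{ij}$. The $P_{aa}$ are a random permutation of numbers in $[0,1]$ with average $k/N$, so $\E\tr Q=(k/N)\delta_{ij}$. A transposition changes $\tr Q$ by at most $4/b$. Expose the permutation at the indices with $c_a\ne0$, one at a time. Azuma's inequality gives $|\tr Q-\E\tr Q|\le x$ except with probability $2e^{-x^2b/32}$.

Take $x=C\sqrt{\ln k/b}$ for a large constant $C$, and a union bound over at most $k^8$ entries. If this $x$ exceeds $1$, the claim is trivial.
\end{proof}

Much shorter blocks are useful when $N$ is large compared with $k$. Put
\[
R=N/k,\qquad \tau=R^{-1/2},\qquad h=\lceil48\ln k/\ln R\rceil .
\]
Call a row of $U$ or $V$ \emph{heavy} if its squared norm exceeds $\tau$, and \emph{light} otherwise. Each of the two matrices has at most $k/\tau=N\tau$ heavy rows.

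\begin{lemma}\label{lem:short}
If $b\le R^{1/4}$, then with probability at least $1-k^{-8}$ every row of $V$ has squared norm at most $8h/b$.
\end{lemma}
\begin{proof}
A given block receives $h$ or more heavy rows of $U$ with probability at most $(b\tau)^h\le R^{-h/4}\le k^{-12}$. There are at most $k^4$ blocks, so we may assume that none does. A row of $V$ is a combination of the rows in one block, with coefficients at most $\sqrt{2/b}$. Since $\|U\|=1$, the heavy rows contribute a vector of norm at most $\sqrt{2h/b}$. The light rows contribute at most $b\sqrt{2\tau/b}\le\sqrt{2/b}$, because $b^2\tau\le1$.
\end{proof}

\section{Fast Subspace Embeddings}
\begin{algorithm2e}
\caption{\textsc{Halve}$(x,b)$}
\DontPrintSemicolon
\KwIn{$x\in\R^N$ and a block length $b$}
$y\gets(I_{N/b}\otimes H_b)D\Pi x$\;
Draw random signs $\sigma_a$ and a uniform bijection $\phi:\{1,\dots,N/2\}\to\{N/2+1,\dots,N\}$\;
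\Return{$(y_a+\sigma_ay_{\phi(a)})_{a\le N/2}$}
\end{algorithm2e}
\begin{algorithm2e}
\caption{\textsc{FastEmbedding}}\label{alg:main}
\DontPrintSemicolon
\KwIn{$x\in\R^n$ and parameters $k,\gamma,\eps$}
$m\gets$ the least power of two that is at least $C_1k/\eps^2$; if $n\le m$, return $x$\;
If $n\le k^3$, pad $x$ with zeros to the next power of two\;
If $n>k^3$, apply a CountSketch whose number of rows is the power of two in $[k^3,2k^3)$\;
$N_0\gets$ the length of $x$; $b_0\gets$ the least power of two that is at least $C_2(\gamma\eps)^{-10}$\;
\For{$i=0,1,\dots$ as long as $N_i:=N_0/2^i>m$}{$x\gets\textsc{Halve}(x,b_i)$ with $b_i=\min(N_i,2^ib_0)$ and fresh randomness}
\Return{$x$}
\end{algorithm2e}

The same random choices are used for every column of $A$. The following inequality is what avoids the logarithm in the number of rows.

\begin{lemma}\label{lem:signs}
Let $v_a,w_a\in\R^k$ satisfy $\sum_a(v_av_a^\top+w_aw_a^\top)\preceq I$. Suppose that the same sum over any $p$ or fewer indices has norm at most $\beta$. For random signs $\sigma_a$, let
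\[
X=\sum_a\sigma_a(v_aw_a^\top+w_av_a^\top).
\]
Then $\|X\|\le4\sqrt\beta$ with probability at least $1-k4^{-p}$.
\end{lemma}
\begin{proof}
Let $Z_a$ be the $2\times k$ matrix with rows $v_a,w_a$, and let $O$ be the $2\times2$ swap. Then $X=\sum_a\sigma_aM_a$ with $M_a=Z_a^\top OZ_a$. Expand an $\R^k$-valued function of the signs as $f=\sum_Tf_T\prod_{a\in T}\sigma_a$, and put $\|f\|_2^2=\E\|f\|^2=\sum_T\|f_T\|^2$. Multiplication by $X$ is the operator $\cA+\cA^*$, where
\[
(\cA f)_T=\sum_{a\in T}M_af_{T\setminus\{a\}},\qquad(\cA^*f)_T=\sum_{a\notin T}M_af_{T\cup\{a\}} .
\]
Suppose $f$ has degree less than $p$. For $|T|\le p$, the matrix obtained by stacking the $Z_a$ with $a\in T$ has squared norm at most $\beta$. Hence
\[
\|\cA f\|_2^2\le\beta\sum_T\sum_{a\in T}\|Z_af_{T\setminus\{a\}}\|^2\le\beta\sum_{T'}\sum_a\|Z_af_{T'}\|^2\le\beta\|f\|_2^2 .
\]
The function $\cA^*f$ also has degree less than $p$, so
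\[
\|\cA^*f\|_2^2=\langle f,\cA\cA^*f\rangle\le\sqrt\beta\,\|f\|_2\|\cA^*f\|_2 .
\]
Therefore $\|Xf\|_2\le2\sqrt\beta\|f\|_2$, and multiplication by $X$ raises the degree by at most one. Apply this $p$ times, starting from each constant function $e_j$. We obtain $\E\tr X^{2p}=\sum_j\|X^pe_j\|_2^2\le k(4\beta)^p$, and Markov's inequality finishes the proof.
\end{proof}

From now on $p=\lceil5\log_2k\rceil$, so that $k4^{-p}\le k^{-9}$.

\begin{lemma}\label{lem:halve}
Fix a $k$-dimensional subspace of $\R^N$. With probability at least $1-k^{-7}$, the map \textsc{Halve}$(\cdot,b)$ is an $\eps'$-embedding for it, where
\begin{enumerate}
\item[(a)] $\eps'=O\big(\sqrt{k/N}+(\ln^3k/b)^{1/4}\big)$ in general, and
\item[(b)] $\eps'=O\big(\ln k/(\sqrt b\,\ln R)\big)$ if $\max(b,p)\le R^{1/4}$, where $R=N/k$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $U$ be an orthonormal basis of the subspace and let $V=FU$. Let $v_a$ and $w_a$ be rows $a$ and $\phi(a)$ of $V$. The Gram matrix of the output is
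\[
\sum_a(v_a+\sigma_aw_a)(v_a+\sigma_aw_a)^\top=I+X,
\]
with $X$ as in Lemma~\ref{lem:signs}. So it suffices to bound $\|X\|$.

(a) By Lemma~\ref{lem:flat}, every principal submatrix of $VV^\top$ of order at most $2p$ has norm at most $\beta=k/N+O(p\sqrt{\ln k/b})$. Apply Lemma~\ref{lem:signs}.

(b) Condition on a $V$ that satisfies Lemma~\ref{lem:short}, and let $\eta=8h/b$. The partners of the heavy rows in one half of $V$ form a uniformly random set of at most $N\tau$ rows of the other half. The sum $Y$ of their outer products thus has $\|\E Y\|\le2\tau$. By Lemma~\ref{lem:tails}(b),
\[
\Pr[\|Y\|\ge h\eta]\le k\Big(\frac{2e\tau}{h\eta}\Big)^h\le k(b\tau)^h\le k^{-11}.
\]
Assume $\|Y\|\le h\eta$ for both halves, and split the pairs into three classes.

The pairs with $v_a$ heavy contribute $V_1^\top\Sigma V_2$ and its transpose to $X$. Here $\Sigma$ is a diagonal sign matrix, $\|V_1\|\le1$, and $\|V_2\|\le\sqrt{h\eta}$. Their contribution has norm at most $2\sqrt{h\eta}=O(h/\sqrt b)$. The same bound holds for the pairs with $v_a$ light and $w_a$ heavy. For the pairs of two light rows, Lemma~\ref{lem:signs} applies with $\beta=2p\tau\le2/b$. Finally, $h=O(\ln k/\ln R)$.
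\end{proof}

\begin{theorem}[Subspace Embedding]\label{thm:main}
Let $k\ge2$, $0<\eps<1/2$, $0<\gamma\le1$, and $n\ge k^{1+\gamma}$. There is a distribution over matrices $S$ with $n$ columns and $O(k/\eps^2)$ rows such that the following hold.
\begin{enumerate}
\item For each subspace of dimension at most $k$, $S$ is an $\eps$-embedding with probability at least $98/100$.
\item The map $S$ can be sampled, and applied to a vector, in time $O(n\log(1/(\gamma\eps)))$.
\end{enumerate}
For every $n$, the same guarantees hold with time $O(n\log(\eps^{-1}\log_2k))$.
\end{theorem}
\begin{proof}
We may enlarge the subspace to dimension $k$. We will fix large absolute constants $C_1,C_2$, and then a large constant $k_0$.

Suppose first that $k<k_0$ or $\eps<k^{-1/10}$, so that $k\le\eps^{-O(1)}$. Use Lemma~\ref{lem:known}(a), or padding, to pass to a dimension $N\le2n$ that is a power of two and is $O(k^2/\eps^2)$. Then use Lemma~\ref{lem:known}(c), running both steps with accuracy $\eps/3$. The time is $O(n+N\log N)=O(n\log(1/\eps))$.

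Otherwise use Algorithm~\ref{alg:main}. We have $k^{1+\gamma}\le N_0\le\min(2n,k^4)$. The CountSketch, if used, is an $\eps/4$-embedding except with probability $O(k^{-4/5})$. We apply Lemma~\ref{lem:halve} at step $i$ to the image of the subspace under the previous steps, and write $\eps_i$ for the resulting error. Call step $i$ \emph{late} if $2^ib_0\ge C_2\eps^{-4}\ln^3k$, and \emph{early} otherwise.

For late steps we use part (a), together with $b_i^{-1/4}\le N_i^{-1/4}+(2^ib_0)^{-1/4}$. Summing three geometric series gives
\[
\sum_{i\text{ late}}\eps_i=O\big(C_1^{-1/2}\eps+C_2^{-1/4}\eps+k^{-1/4}\ln^{3/4}k\big).
\]
The last term is $o(\eps)$ as $k$ grows, since $\eps\ge k^{-1/10}$.

If an early step exists, then $\gamma^{-10}\eps^{-6}<\ln^3k$. Hence $\gamma>(\ln k)^{-3/10}$ and $\eps>(\ln k)^{-1/2}$. Every early step then has $2^ib_0\le C_2\ln^5k$ and
\[
N_i/k\ge k^\gamma/(C_2\ln^5k)\ge k^{\gamma/2}\ge\exp\big(\tfrac12(\ln k)^{7/10}\big).
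\]
For $k\ge k_0$ it follows that $b_i=2^ib_0$ and that part (b) applies. Thus $\eps_i=O(\gamma^{-1}(2^ib_0)^{-1/2})$, and the early errors sum to $O(C_2^{-1/2}\eps)$.

For suitable constants, $\sum_i\eps_i\le\eps/4$. The composition then multiplies squared norms by a factor in $[1-\eps/2,e^{\eps/2}]$. There are $O(\log k)$ steps, so the total failure probability is below $2/100$. The running time is
\[
O(n)+\sum_iO(N_i\log b_i)=O\Big(n\sum_i2^{-i}(i+\log b_0)\Big)=O(n\log b_0).
\]
For the last claim, take $S=I$ if $n<2k$, and take $\gamma=1/\log_2k$ otherwise.
\end{proof}

When $n=O(k)$ and $\eps$ is constant, the algorithm makes $O(1)$ calls to \textsc{Halve}. Its circuit has fan-in and fan-out at most two, and coefficients at most $1$ in absolute value. All layers are orthogonal, except for $O(1)$ layers of norm $\sqrt2$. Hence this circuit is stable and has $O(n\log\log k)$ wires.

\section{Applications}
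\subsection{Sparse Matrices}
\begin{corollary}\label{cor:sparse}
Let $0<\gamma\le1$ and $k^\gamma>2$. There is an oblivious $\eps$-embedding with $O(k/\eps^2)$ rows and success probability $9/10$ that is applied to $A\in\R^{n\times k}$ in time
\[
O\big((\gamma\eps)^{-1}\nnz(A)+\eps^{-2}k^{2+\gamma}\log k\cdot\log(1/(\gamma\eps))\big).
\]
\end{corollary}
\begin{proof}
Compose Lemma~\ref{lem:known}(b), for $B=k^\gamma$, with Theorem~\ref{thm:main}, each at accuracy $\eps/3$.
\end{proof}

For constant $\eps$ and $\gamma\ge4\ln\ln k/\ln k$, use this construction with $\gamma/2$. It gives a circuit with $O(\gamma^{-1}\nnz(x)+k^{1+\gamma})$ live wires on each vector $x$, which matches Theorem~\ref{thm:sparse} below.

\subsection{Regression}
Consider minimizing $\|Ax-y\|^2+g(x)$ over an arbitrary set, where $g\ge0$. Embedding the column space of $[A,y]$ preserves every objective value to within a factor $1\pm\eps$. This reduction is the one used in \cite{CDD}. By Theorem~\ref{thm:main}, it produces an instance with $O(k/\eps^2)$ rows in time $O(nk\log(\eps^{-1}\log k))$.

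\subsection{Faster Transforms}
Our proofs use only the orthogonality of $H_b$ and the bound on its entries. Suppose some such matrix can be applied in time $O(b\log^\theta b)$, with $\theta\le1$. For large $k$ and $\eps\ge k^{-1/10}$, Algorithm~\ref{alg:main} then takes time $O(n\log^\theta(1/(\gamma\eps)))$.

The normalized Hartley matrix qualifies, and each of its outputs is a combination of two outputs of the discrete Fourier transform. The algorithm of \cite{OAI} computes that transform with $\theta=1-10^{-13}$, in exact complex arithmetic with unrestricted coefficients. In that model our overhead is $o(\log\log k)$ for constant $\eps$, so the bound for stable circuits below does not extend to all algorithms. Progress on the Walsh--Hadamard transform, such as \cite{Ye}, carries over in the same way.

\section{Lower Bounds}
Fix a constant $K\ge2$. Hidden constants may depend on $K$, and $k$ is large in terms of the constants. A random matrix $S\in\R^{m\times n}$ is an \emph{oblivious embedding of distortion $K$} if the following holds for each subspace of dimension at most $k$: with probability at least $9/10$, all its vectors satisfy $\|x\|^2/K\le\|Sx\|^2\le K\|x\|^2$.

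\subsection{The Hard Distribution}
Let $\cI\subseteq[n]$ contain each index independently with probability $\rho=k/(2n)$. For a fixed $S$, say that $\cI$ \emph{succeeds} if the inequalities above hold for all $x$ supported on $\cI$. Call $S$ \emph{regular} if $\cI$ succeeds with probability at least $1/2$.

We have $|\cI|\le k$ with probability $1-o(1)$. So for an oblivious embedding of distortion $K$, the joint probability of success is at least $7/8$. By Markov's inequality, $S$ is regular with probability at least $3/4$. It therefore suffices to prove lower bounds for a fixed regular $S$. Let $x_1,\dots,x_n$ be its columns.

\begin{lemma}\label{lem:regular}
Let $S$ be regular.
\begin{enumerate}
\item[(a)] There is a set $G$ with $|G|\ge n/5$ such that $1/K\le\|x_j\|^2\le K$ for $j\in G$, and $\sum_{j\in G}x_jx_j^\top\preceq(8Kn/k)I$.
\item[(b)] For disjoint sets $C_1,C_2,\ldots\subseteq[n]$, we have $\sum_i\Pr[\|S[\cI\cap C_i]\|^2>K]\le1$.
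\end{enumerate}
\end{lemma}
\begin{proof}
Let $\chi$ be the indicator of success, and let $\alpha_j=\E[\chi\mid j\in\cI]$. Then
\[
\rho\sum_j\alpha_jx_jx_j^\top=\E\big[\chi\,S[\cI]S[\cI]^\top\big]\preceq KI,
\qquad
\rho\sum_j\alpha_j=\E[\chi|\cI|]\ge k/4-\sqrt{k/2}\ge0.4\rho n .
\]
The set $G=\{j:\alpha_j\ge1/4\}$ therefore has size at least $n/5$ and satisfies the matrix bound. Each $j\in G$ lies in a successful set, which bounds $\|x_j\|$. In (b), the events are independent and each one prevents success. If their probabilities sum to $z$, then $1/2\le e^{-z}$.
\end{proof}

\subsection{Sparse Inputs}
We first show that no linear map can repair a sketch that is too sparse.

\begin{theorem}\label{thm:factor}
Let $n\ge k^2$, $R\ge2$, and $s\ge1$. Suppose $S=DP$ is regular, where $P$ has at most $Rk$ rows and at most $sn$ nonzero entries, and $D$ is arbitrary. Then $s\ln(Rs)=\Omega(\ln k)$.
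\end{theorem}
\begin{proof}
Remove from $G$ the columns of $P$ with more than $10s$ nonzeros, and from now on write $s$ for $10s$. Then $|G|\ge n/10$. Let $\mu$ be the uniform measure on $G$, with expectation $\E_j$. Lemma~\ref{lem:regular} gives $\E_jx_jx_j^\top\preceq(80K/k)I$. Set
\[
a=\frac1{400K^2},\qquad B=\frac{Rs^4}{a^3},\qquad Z=2s\ln(BR).
\]
It suffices to derive a contradiction from $Z\le\ln k/(120K^2)$.

Call row $i$ of $P$ \emph{popular} if $\mu\{j:P_{ij}\ne0\}>s/(ak)$. There are at most $ak$ popular rows. Let $V_0$ be the span of the corresponding columns of $D$. For a set $J$ of rows of $P$, let $V_J$ be the span of the columns of $D$ indexed by $J$. Let $T_j$ be the set of unpopular rows in the support of column $j$ of $P$. Then $|T_j|\le s$ and $x_j\in V_0+V_{T_j}$.

\paragraph{Grouping the supports.} Suppose each $T_j$ has a partition $\pi_j$. For a family $\cJ$ of sets, put $\nu_\cJ=\mu\{j:\cJ\subseteq\pi_j\}$, and write $\nu_J=\nu_{\{J\}}$. We consider only sets and families of positive measure. Choose the partitions to minimize
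\[
\Phi=\sum_J\psi(\nu_J),\qquad\text{where }\psi(\nu)=\nu\ln\frac B{k\nu}.
\]
Let $c_J=\ln(B/(k\nu_J))$ and $\omega_J=c_J+|J|$. Since $J$ consists of unpopular rows,
\begin{equation}\label{eq:a}
\nu_J\le\frac s{ak},\qquad\omega_J\ge\ln\frac{aB}s\ge\frac12\ln(BR).
\end{equation}
We have $\psi(\nu)\le\nu\ln(BR)+1/(Rk)$. Comparing with the partitions into singletons gives $\Phi\le s\ln(BR)+1$. Hence
\begin{equation}\label{eq:b}
\E_j\sum_{J\in\pi_j}\omega_J\le\Phi+s\le Z .
\end{equation}
Now let $|\cJ|\ge2$, and merge the members of $\cJ$ in every partition that contains them all. The function $\psi$ is concave and subadditive, and $\psi'(\nu_J)=c_J-1$. So the merge changes $\Phi$ by at most $\psi(\nu_\cJ)-\nu_\cJ\sum_{J\in\cJ}(c_J-1)$. By minimality this is nonnegative, which means
\begin{equation}\label{eq:c}
\nu_\cJ\le\frac Bk\prod_{J\in\cJ}\frac{ek\nu_J}B .
\end{equation}

\paragraph{Sampling the groups.} Form a family $W$ by including each $J$ independently with probability $q_J=ak\nu_J/s\le1$. Let $\Pi_W$ be the orthogonal projection onto $V_0+\sum_{J\in W}V_J$. Its expected rank is at most $ak+\sum_J|J|q_J\le2ak$. Put
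\[
\xi_J=\frac{\mathbf 1[J\in W]}{q_J}-1,\qquad\xi_\cJ=\prod_{J\in\cJ}\xi_J,\qquad\Sigma_\cJ=\E_j\big[\mathbf 1[\cJ\subseteq\pi_j]\,x_jx_j^\top\big].
\]
The product $\prod_{J\in\pi_j}(1+\xi_J)$ has mean one, and it vanishes unless $\Pi_Wx_j=x_j$. Expanding it gives
\begin{equation}\label{eq:expand}
\frac1K\le\E_j\|x_j\|^2=\sum_\cJ\E_W\big[\xi_\cJ\tr(\Pi_W\Sigma_\cJ)\big].
\end{equation}
The empty family contributes at most $(80K/k)(2ak)=160Ka$.

We next bound the families with at least two members. The variables $\xi_\cJ$ are orthogonal, with $\E\xi_\cJ^2\le1/\prod_{J\in\cJ}q_J$. Also $\|\Sigma_\cJ\|_F\le K\nu_\cJ$ and $\sum_{|\cJ|=r}\nu_\cJ\le s^r$. With \eqref{eq:c}, these facts give
\[
\E_W\Big\|\sum_{|\cJ|\ge2}\xi_\cJ\Sigma_\cJ\Big\|_F^2
\le K^2\sum_{|\cJ|\ge2}\frac{\nu_\cJ^2}{\prod_{J\in\cJ}q_J}
\le\frac{K^2B}k\sum_{r\ge2}\Big(\frac{es^2}{aB}\Big)^r\le\frac{2e^2K^2a}k .
\]
Since $\E\|\Pi_W\|_F^2\le2ak$, Cauchy--Schwarz bounds their total contribution to \eqref{eq:expand} by $2eKa$.

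As $(160+2e)Ka<1/(2K)$, the families with one member contribute at least $1/(2K)$. The contribution of $\{J\}$ equals
\[
(1-q_J)\,\E_W\tr\big((\Pi_{W\cup\{J\}}-\Pi_{W\setminus\{J\}})\Sigma_{\{J\}}\big).
\]
The difference in this expression is an orthogonal projection of rank at most $|J|$. For each $J$, let $Q_J$ be a value of that projection which maximizes the trace. Then
\begin{equation}\label{eq:d}
\E_j\sum_{J\in\pi_j}\|Q_Jx_j\|^2\ge\frac1{2K}.
\end{equation}

\paragraph{Finding aligned columns.} Let $\theta=1/(4KZ)$. Call $(j,J)$ \emph{strong} if $J\in\pi_j$ and $\|Q_Jx_j\|^2\ge\theta\omega_J$. By \eqref{eq:b}, the other pairs contribute at most $1/(4K)$ to \eqref{eq:d}. The inner sum in \eqref{eq:d} is at most $sK$ for each $j$. So the columns with a strong pair have measure at least $1/(4K^2s)$.

For each $J$, take a $1/2$-net of the unit sphere in the range of $Q_J$, with at most $5^{|J|}$ points. Assign each column that has a strong pair to one such $J$, and to a net point $w$ with $\langle x_j,w\rangle^2\ge\theta\omega_J/4$. This gives disjoint cells indexed by $(J,w)$. Discard the cells of measure below $\nu_J5^{-|J|}/(8K^2s^2)$. Since $\sum_J\nu_J\le s$, the remaining cells have total measure at least $1/(8K^2s)$. Each has measure at most $s/(ak)$, so at least $ak/(8K^2s^2)$ cells remain.

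Fix a remaining cell $C$, and let $L=\lfloor4K/(\theta\omega_J)\rfloor+1$. If $\cI$ contains $L$ of its columns, then $\|S[\cI\cap C]\|^2\ge L\theta\omega_J/4>K$. The cell is nonempty, so $\theta\omega_J\le K$. Together with \eqref{eq:a}, this gives
\[
\omega_J\le4K^2Z,\qquad L\omega_J\le20K^2Z,\qquad4L\le320K^2s\le e^{\omega_J}.
\]
Moreover,
\[
\rho|C|\ge\frac k{20}\mu(C)\ge\frac{Be^{-c_J}5^{-|J|}}{160K^2s^2}\ge e^{-2\omega_J}.
\]
Since $n\ge k^2$, we get $|C|\ge2ke^{-8K^2Z}\ge k^{14/15}\ge L$. Split $C$ into $L$ parts, each of size at least $|C|/(2L)$. Each part meets $\cI$ with probability at least $e^{-2\omega_J}/(4L)\ge e^{-3\omega_J}$. So all parts do with probability at least $e^{-60K^2Z}\ge k^{-1/2}$.

Summing over the cells gives at least $ak^{1/2}/(8K^2s^2)$. This exceeds $1$ because $s\le Z\le\ln k$, contradicting Lemma~\ref{lem:regular}(b).
\end{proof}

\begin{theorem}[Sparse Inputs]\label{thm:sparse}
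Let $n\ge k^2$, $\ln\ln k/\ln k\le\gamma\le1$, $t=k^{1+\gamma}$, and $m\le t$. Let $y\in\R^n$ have independent coordinates, each standard Gaussian with probability $t/n$ and zero otherwise. Any random linear circuit, independent of $y$, that computes an oblivious embedding of distortion $K$ has $\Omega(t/\gamma)$ live wires on $y$ in expectation.
\end{theorem}
\begin{proof}
Fix a circuit computing a regular $S$, and let $W$ be its expected number of live wires. Every input in $G$ has an outgoing wire, so $w:=5W/t\ge1$. A wire leaving $u$ is live with probability at least $\frac12\min(1,(t/n)\nnz(f_u))$. Call $u$ \emph{wide} if $\nnz(f_u)>n/t$, and \emph{narrow} otherwise. Inputs are narrow. At most $2W$ wide nodes have an outgoing wire, and
\[
\sum_{u\to v,\ u\text{ narrow}}\nnz(f_u)\le2Wn/t .
\]
Let $Q$ consist of the outputs and the wide nodes with an outgoing wire. For each $v\in Q$, give $P$ the row $\sum L_{vu}f_u$, summed over the narrow predecessors $u$ of $v$. Every other predecessor of $v$ lies in $Q$. By induction in topological order, each $f_v$ with $v\in Q$ is in the row space of $P$. Hence $S=DP$ for some $D$.

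The matrix $P$ has at most $t+2W\le2wt$ rows and at most $wn$ nonzeros. Theorem~\ref{thm:factor} gives $w\ln(2w^2k^\gamma)=\Omega(\ln k)$. If $w\ge\ln k$, then $w\ge1/\gamma$. Otherwise the logarithm is at most $4\gamma\ln k$, and again $w=\Omega(1/\gamma)$.
\end{proof}

Take the columns of $A$ to be $k$ independent copies of $y$. Then $\E\nnz(A)=k^{2+\gamma}$ and the expected cost is $\Omega(\gamma^{-1}k^{2+\gamma})$. Applying this with $2\gamma$ shows that a bound $f\cdot\nnz(A)+k^{2+\gamma+o(1)}$, for a small constant $\gamma$, needs $f=\Omega(1/\gamma)$. Taking $k^\gamma$ to be a large power of $\log k$ shows that a bound $f\cdot\nnz(A)+k^2\polylog(k)$ needs $f=\Omega(\log k/\log\log k)$.

\subsection{Dense Inputs}
\begin{theorem}[Dense Inputs]\label{thm:dense}
Let $m\le Kk$ and $n\ge12K^3k$, and fix a constant $\kappa\ge1$. Consider a random linear circuit, with fan-in and fan-out at most two, that computes an oblivious embedding of distortion $K$.
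\begin{enumerate}
\item[(a)] If all sensitivities are at most $\kappa$, the expected number of wires is $\Omega(k\log\log k)$.
\item[(b)] If all coefficients are at most $\kappa$ in absolute value, the expected number of wires is $\Omega(k\log\log\log k)$.
\end{enumerate}
\end{theorem}
In (b), fan-in and fan-out can always be reduced to two at a constant factor in size, so that hypothesis loses nothing.
\begin{proof}
By setting the extra inputs to zero, we may assume $n=\lceil12K^3k\rceil$. Fix a circuit computing a regular $S$.

\paragraph{Many small entries.} Let $t=\lfloor\ln k/(2\ln(1/\rho))\rfloor=\Theta(\log k)$. Call a set $T$ \emph{bad} if $|T|\le t$ and $\|S[T]\|^2>K$. A bad set lies in $\cI$ with probability at least $\rho^t\ge k^{-1/2}$. By Lemma~\ref{lem:regular}(b), a maximal disjoint family of bad sets has at most $\sqrt k$ members. Remove their union from $G$, leaving at least $n/6$ columns, and let $M$ be the matrix of these columns. Set all other inputs to zero, and restrict the vectors $f_v$ accordingly.

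We have $\|M\|=O(1)$ and $\|M\|_F^2\ge n/(6K)$. In each row of $M$, any $t$ entries have squares summing to at most $K$. So fewer than $t$ entries of the row have square above $K/t$, and those squares sum to at most $K$. Since $Km\le n/(12K)$,
\begin{equation}\label{eq:small}
\sum_{M_{ij}^2\le K/t}M_{ij}^2\ge\frac n{12K}.
\end{equation}

\paragraph{An entropy inequality.} We claim that there is a constant $\delta>0$ with the following property. For all orthogonal projections $\Pi$ on the domain of $M$ and $\Pi'$ on $\R^m$, each with a kernel of dimension at most $\delta n$,
\begin{equation}\label{eq:entropy}
\sum_{u\to v}|L_{vu}|\,\|\Pi f_u\|\,\|\Pi'g_v\|=\Omega(n\log\log k).
\end{equation}
Let $\ell=\ln(t/K)=\Theta(\log\log k)$. Let $\lambda(z)$ be $\ln(1/z)$ clipped to the interval $[0,\ell]$, and put $\varphi(z)=z\lambda(|z|)$. The function $\varphi$ is $\ell$-Lipschitz. For $|z|\le r$ we have $|\varphi(z)-z\lambda(r)|\le|z|\ln(r/|z|)\le r/e$. Taking $r=|z|+|z'|$ gives
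\begin{equation}\label{eq:add}
|\varphi(z+z')-\varphi(z)-\varphi(z')|\le2(|z|+|z'|).
\end{equation}
For each column index $j$, assign values to nodes and wires by
\[
z_v(j)=(\Pi f_v)_j\,(M^\top\Pi'g_v)_j,\qquad z_{u\to v}(j)=L_{vu}\,(\Pi f_u)_j\,(M^\top\Pi'g_v)_j .
\]
A non-input node $v$ has $f_v=\sum_uL_{vu}f_u$, so its value is the sum of the values on its incoming wires. A non-output node $u$ has $g_u=\sum_vL_{vu}g_v$, so its value is the sum of the values on its outgoing wires. Apply \eqref{eq:add} to each of these sums and telescope. By Cauchy--Schwarz,
\[
\Delta:=\sum_{v\text{ output}}\sum_j\varphi(z_v(j))-\sum_{v\text{ input}}\sum_j\varphi(z_v(j))
\le4\|M\|\sum_{u\to v}|L_{vu}|\,\|\Pi f_u\|\,\|\Pi'g_v\| .
\]
At the outputs, the values form the entrywise product of $M\Pi$ and $\Pi'M$. At the inputs, they form the entrywise product of $\Pi$ and $M^\top\Pi'M$.

Suppose first that both projections are the identity. The output sum is $\sum_{ij}\varphi(M_{ij}^2)\ge\ell n/(12K)$ by \eqref{eq:small}. The input sum is $\sum_j\varphi(\|x_j\|^2)\le n$. For general projections, Cauchy--Schwarz shows that each of the two entrywise products moves by at most $2\|M\|^2\sqrt\delta\,n$ in entrywise $\ell_1$ norm. Thus
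\[
\Delta\ge\frac{\ell n}{12K}-n-4\ell\|M\|^2\sqrt\delta\,n,
\]
which proves \eqref{eq:entropy} for small enough $\delta$. Part (a) follows by taking both projections to be the identity.

\paragraph{Bounded coefficients.} Delete isolated nodes, and let $N$ be the number of nodes left. In topological order, the matrix $L=(L_{vu})$ is strictly triangular, and $\|I-L\|\le1+2\kappa$. So $\Gamma=(I-L)^{-1}$ has determinant $1$, and all its singular values are at least $1/(1+2\kappa)$. Define $\Lambda$ by
\[
\ln\Lambda=\frac{N\ln(1+2\kappa)}{\delta n}.
\]
At most $\delta n$ singular values of $\Gamma$ can exceed $\Lambda$. Hence $\Gamma=\Gamma_0+\Gamma_1$, where $\|\Gamma_0\|\le\Lambda$ and $\Gamma_1$ has rank at most $\delta n$.

Let $E$ and $E'$ be the coordinate inclusions of the retained inputs and of the outputs into $\R^N$. The $f_v$ are the rows of $\Gamma E$, and the $g_v$ are the rows of $\Gamma^\top E'$. Let $\Pi$ and $\Pi'$ project onto the kernels of $\Gamma_1E$ and $\Gamma_1^\top E'$. Then
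\[
\sum_v\|\Pi f_v\|^2\le\Lambda^2n,\qquad\sum_v\|\Pi'g_v\|^2\le\Lambda^2n .
\]
By Cauchy--Schwarz and the degree bounds, the left side of \eqref{eq:entropy} is at most $2\kappa\Lambda^2n$. So $\Lambda^2=\Omega(\log\log k)$, and $N=\Omega(n\log\log\log k)$. The number of wires is at least $N/2$.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{Ail15} N. Ailon. Tighter Fourier transform complexity tradeoffs. arXiv:1404.1741, 2014.
\bibitem{Ail16} N. Ailon. An $\Omega((n\log n)/R)$ lower bound for Fourier transform computation in the $R$-well conditioned model. \emph{ACM Trans. Comput. Theory}, 8(1), 2016.
\bibitem{AC} N. Ailon and B. Chazelle. The fast Johnson--Lindenstrauss transform and approximate nearest neighbors. \emph{SIAM J. Comput.}, 39(1), 2009.
\bibitem{BBG} L. Beretta, S. Bombari, M. Glasgow, R. A. Meyer, K. Shin, and D. P. Woodruff. Optimal injectivity of the SparseStack. arXiv:2611.12867, 2026.
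\bibitem{BT} J. Bourgain and L. Tzafriri. On a problem of Kadison and Singer. \emph{J. Reine Angew. Math.}, 420, 1991.
\bibitem{CDD} S. Chenakkod, M. Derezi\'nski, and X. Dong. Optimal subspace embeddings: Resolving Nelson--Nguyen conjecture up to sub-polylogarithmic factors. \emph{SODA}, 2026.
\bibitem{CDDR} S. Chenakkod, M. Derezi\'nski, X. Dong, and M. Rudelson. Optimal embedding dimension for sparse subspace embeddings. \emph{STOC}, 2024.
\bibitem{CCKW} N. Chepurko, K. L. Clarkson, P. Kacham, and D. P. Woodruff. Near-optimal algorithms for linear algebra in the current matrix multiplication time. \emph{SODA}, 2022.
\bibitem{CSWZ} Y. Cherapanamjeri, S. Silwal, D. P. Woodruff, and S. Zhou. Optimal algorithms for linear algebra in the current matrix multiplication time. \emph{SODA}, 2023.
\bibitem{CW} K. L. Clarkson and D. P. Woodruff. Low rank approximation and regression in input sparsity time. \emph{STOC}, 2013.
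\bibitem{Cohen} M. B. Cohen. Nearly tight oblivious subspace embeddings by trace inequalities. \emph{SODA}, 2016.
\bibitem{FHL} O. N. Fandina, M. M. H{\o}gsgaard, and K. G. Larsen. Barriers for faster dimensionality reduction. arXiv:2207.03304, 2022.
\bibitem{Hei} D. Heidary. SparseStack is an optimal oblivious subspace embedding. arXiv:2609.02978, 2026.
\bibitem{HRT} H. Huang, M. Rudelson, and K. Tikhomirov. Well-invertible column subsets of sparse matrices are rare. arXiv:2607.05384, 2026.
\bibitem{Luck} W. L\"uck. Approximating $L^2$-invariants by their finite-dimensional analogues. \emph{Geom. Funct. Anal.}, 4, 1994.
\bibitem{MG} M. Mart\'inez Aguilar and L. Grigori. Block leverage score homogenizers for parallel, optimal-dimension subspace embeddings. arXiv:2612.18422, 2026.
\bibitem{Mor} J. Morgenstern. Note on a lower bound on the linear complexity of the fast Fourier transform. \emph{J. ACM}, 20(2), 1973.
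\bibitem{NN13} J. Nelson and H. L. Nguyen. OSNAP: Faster numerical linear algebra algorithms via sparser subspace embeddings. \emph{FOCS}, 2013.
\bibitem{NN14} J. Nelson and H. L. Nguyen. Lower bounds for oblivious subspace embeddings. \emph{ICALP}, 2014.
\bibitem{OAI} OpenAI. An explicit power saving for the exact discrete Fourier transform. Preprint, github.com/openai/math, 2026.
\bibitem{PTW} R. Panigrahy, K. Talwar, and U. Wieder. Lower bounds on near neighbor search via metric expansion. \emph{FOCS}, 2010.
\bibitem{RV} M. Rudelson and R. Vershynin. Hanson--Wright inequality and sub-Gaussian concentration. \emph{Electron. Commun. Probab.}, 18, 2013.
\bibitem{Sie} A. Siegel. On universal classes of extremely random constant-time hash functions. \emph{SIAM J. Comput.}, 33(3), 2004.
\bibitem{Tro08} J. A. Tropp. The random paving property for uniformly bounded matrices. \emph{Studia Math.}, 185, 2008.
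\bibitem{Tro11} J. A. Tropp. Improved analysis of the subsampled randomized Hadamard transform. \emph{Adv. Adapt. Data Anal.}, 3, 2011.
\bibitem{Yang} Y. Yang. Subspace embeddings with the rerandomized SRHT. arXiv:2609.13946, 2026.
\bibitem{Ye} L. Ye. Depth--size tradeoffs for the Walsh--Hadamard transform. arXiv:2612.27217, 2026.
\end{thebibliography}
\end{document}
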